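\documentclass[11pt]{amsart}
\usepackage{amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Dichotomy of stable solutions without symmetry]
{Dichotomy of stable solutions of $-\Delta u=f(u)$ outside a ball, without radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Villegas proved that a radial stable solution of $-\Delta u=f(u)$ in $\R^N\setminus B_1$, with $f\in C^1(\R)$, is either large or small at infinity. We obtain a dichotomy for all stable solutions when $N\geq3$, with no assumption of symmetry, boundedness or sign. The Dirichlet energy in $B_{2R}\setminus B_R$ is either at least $MR^{\gamma_N}$, for an explicit $\gamma_N\geq2$, or at most $MR^{2-2\sqrt{N-1}}$. The second exponent is optimal in every dimension, and the first one is optimal for $N=3$ and $N\geq10$. In the second case $u$ has a finite limit $u_\infty$. It satisfies the sharp bound $|u(x)-u_\infty|\leq M|x|^{-N/2-\sqrt{N-1}+2}$ and is radial up to a term of lower order, for every $f\in C^1(\R)$ if $N\leq12$, and under a mild H\"older condition on $f'$ if $N\geq13$. For radial solutions we replace Villegas' inequalities by the existence of limits.
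\end{abstract}

\maketitle

\section{Introduction and main results}

We study the behavior at infinity of solutions $u\in C^2(\R^N\setminus B_1)$ of
\begin{equation}\label{eq}
-\Delta u=f(u)\quad\mbox{in }\R^N\setminus B_1,
\end{equation}
where $f\in C^1(\R)$ and $B_R$ denotes the open ball of radius $R$ centered at the origin. We assume that $u$ is \emph{stable}, that is,
$$Q_u(v):=\int\left(|\nabla v|^2-f'(u)v^2\right)dx\geq0\qquad\mbox{for all }v\in C^1_c(\R^N\setminus\overline{B_1}).$$
After a dilation, this setting covers the solutions of
\begin{equation}\label{space}
-\Delta u=g(u)\quad\mbox{in }\R^N,\qquad g\in C^1(\R),
\end{equation}
which are stable outside a compact set, and in particular those of finite Morse index. Throughout the paper
$$\alpha_\pm=-N/2\pm\sqrt{N-1}+2,\qquad \beta=-\alpha_-.$$

Building on \cite{CC,V1}, Villegas \cite[Th. 1.1]{V2} showed that \emph{radial} stable solutions of (\ref{eq}) are of two kinds. The large ones have size at least $r^{\alpha_+}$, and the small ones have size at most $r^{\alpha_-}$. Here the size is that of $u$ for a positive exponent and that of $u-u_\infty$, with $u_\infty=\lim_{r\to\infty}u(r)$, for a negative one; $r^0$ stands for $\log r$.

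Without symmetry, each of the two behaviors has been found in certain classes of entire solutions, by means of the inequalities of Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}. Dupaigne and Farina \cite[Th. 9]{DF} considered solutions of (\ref{space}) which are bounded below and stable outside a compact set, with $g\geq0$. They proved that $|u-\inf u|\leq M|x|^{\alpha_-}$ if $3\leq N\leq9$. For $N=10$ they lose an $\ep$ in the exponent, unless $g$ is smoother. Peng, Zhang and Zhou \cite[Th. 1.5]{PZZ} proved that nonconstant solutions which are stable in the whole space are large in an integral sense, if $g\geq0$ and $N\geq10$. Recently Huang, Zhou and Zou \cite{HZZ} obtained interior H\"older estimates for arbitrary nonlinearities when $N\leq9$, together with Liouville theorems for solutions stable in the whole space.

We show that a dichotomy holds for every stable solution of (\ref{eq}). The function $\tanh(x_1/\sqrt2)$ is a bounded stable solution which has no limit at infinity, so largeness cannot be expressed as in the radial case. We measure it by the energy. Write $r=|x|$, let $\nabla_Tu=\nabla u-u_r\,x/r$ be the tangential gradient, and set
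$$\gamma_N=\begin{cases}2\sqrt{N-2}&\mbox{if }3\leq N\leq6,\\ N-2&\mbox{if }6\leq N\leq10,\\ 2+2\sqrt{N-1}&\mbox{if }N\geq10.\end{cases}$$

\begin{theorem}\label{main}
Let $N\geq3$, $f\in C^1(\R)$, and let $u$ be any stable solution of (\ref{eq}). Then exactly one of the following holds.

\medskip
$(L)$ There are $M>0$ and $R_0\geq1$ such that
$$\int_{B_{2R}\setminus B_R}|\nabla u|^2\,dx\geq MR^{\gamma_N}\qquad\forall R\geq R_0.$$

$(S)$ The limit $u_\infty=\lim_{|x|\to\infty}u(x)$ exists and is finite, and there is $M>0$ such that, for all $R\geq1$,
\begin{gather}
\int_{\R^N\setminus B_R}|\nabla u|^2dx\leq MR^{2-2\sqrt{N-1}},\qquad
\int_{\R^N\setminus B_R}|\nabla_Tu|^2dx\leq MR^{-2\sqrt{N-2}},\label{S1}\\
\|u(R\,\cdot)-u_\infty\|_{L^2(\Sp)}\leq MR^{-N/2-\sqrt{N-1}+2}.\label{S2}
\end{gather}
In case $(L)$, if $|\nabla_Tu|\in L^2(\R^N\setminus B_1)$, then $\gamma_N$ can be replaced by $2+2\sqrt{N-1}$.
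\end{theorem}

The exponents $2\pm2\sqrt{N-1}$ are those of the energy of $r^{\alpha_\pm}$, and for radial $u$ the estimate (\ref{S2}) is the one in \cite{V2}. The next result makes it pointwise. For $N\geq13$ we put
$$\delta_N=\frac2\beta\cdot\frac{\beta-1-2\sqrt{N-2}}{N/2-2-\sqrt{N-2}}\in\Big(0,\frac2\beta\Big).$$

\begin{theorem}\label{pointwise}
Let $N\geq3$, $f\in C^1(\R)$, and let $u$ be a stable solution of (\ref{eq}) satisfying $(S)$. If $N\geq13$, assume also that $|f'(s)-f'(u_\infty)|\leq C|s-u_\infty|^\delta$ near $u_\infty$ for some $\delta>\delta_N$ (this holds if $f\in C^2$). Then there are $M,\ep>0$ such that
$$|u(x)-u_\infty|\leq M|x|^{-N/2-\sqrt{N-1}+2}\qquad\forall\, |x|\geq1,$$
$$\osc_{\partial B_R}u\leq MR^{-N/2-\sqrt{N-1}+2-\ep}\qquad\forall R\geq1.$$
\end{theorem}

For $N\leq9$ the first estimate can also be deduced from Theorem \ref{main} and \cite[Th. 1.2]{HZZ}. For $N\geq10$ that route is closed, since stable solutions admit no universal interior $L^\infty$ bound. Our proof is the same in all dimensions.

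In the radial class the inequalities of \cite{V2} can be sharpened to limits. For a radial solution let $\Gamma_\alpha(r)$ be $r^{-\alpha}|u(r)|$ if $\alpha>0$, $|u(r)|/\log r$ if $\alpha=0$, and $r^{-\alpha}|u(r)-u_\infty|\in[0,\infty]$ if $\alpha<0$.

\begin{theorem}\label{radial}
Let $N\geq2$, $f\in C^1(\R)$, and let $u$ be a radial stable solution of (\ref{eq}). Then, as $r\to\infty$, either $\Gamma_{\alpha_+}(r)$ has a limit in $(0,\infty]$, or $\Gamma_{\alpha_-}(r)$ has a limit in $[0,\infty)$.
\end{theorem}

If $f$ has a sign, $(L)$ yields a lower bound for $u$ itself.

\begin{corollary}\label{sign}
In Theorem \ref{main}, suppose that $(L)$ holds and that $f$ does not change sign. Then there is $M>0$ such that, for all large $R$,
$$\inf_{c\in\R}\fint_{B_{4R}\setminus B_{R/2}}|u-c|\,dx\geq MR^{(\gamma_N+2-N)/2}.$$
For $N\geq10$ this exponent equals $-N/2+\sqrt{N-1}+2$.
\end{corollary}

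\begin{corollary}\label{entire}
Theorems \ref{main} and \ref{pointwise} hold for every solution of (\ref{space}) which is stable outside a compact set. If moreover $3\leq N\leq10$, $g\geq0$ and $u$ is bounded below, then $u$ satisfies $(S)$ and $u-\inf u\leq M|x|^{\alpha_-}$ for $|x|\geq 1$.
\end{corollary}

The last assertion removes the loss in \cite{DF} for $N=10$ and $g\in C^1$.

The dichotomy comes from the sign of a single monotone quantity, built from the dilation inequality of \cite{CFRS} and the power cut-offs used in \cite{V2,DF,PZZ}. The idea of testing stability with the rotational derivatives of $u$ is taken from \cite{HZZ}, where it gives interior estimates for $N\leq5$. The pointwise results need two further tools: a Morrey estimate for $\nabla_Tu$ alone (Lemma \ref{morrey}), and an $\ep$-regularity lemma which assumes nothing about $f$ outside a bounded interval (Lemma \ref{epsreg}). The questions that we leave open are listed in Remark 2.

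\section{Proof of the main results}

Except in the proof of Theorem \ref{radial}, $N\geq3$. By elliptic regularity $u\in W^{3,p}_{loc}$ for all $p<\infty$. Let $\mathcal L=-\Delta-f'(u)$. Stability extends to Lipschitz functions $\eta$ with compact support in $\R^N\setminus\overline{B_1}$, and for $c\in C^1\cap W^{2,2}_{loc}$ an integration by parts gives
\begin{equation}\label{basic}
0\leq Q_u(c\eta)=\int\left(c^2|\nabla\eta|^2+\eta^2c\,\mathcal Lc\right)dx.
\end{equation}
Let $W$ be a vector whose components $W_i$ have this regularity and satisfy $\mathcal LW_i=0$. Subtracting $Q_u(|W|\eta)\geq0$ from $\sum_iQ_u(W_i\eta)$, we get
\begin{equation}\label{kato}
\int\left(|\nabla W|^2-|\nabla|W||^2\right)\eta^2dx\leq\int|W|^2|\nabla\eta|^2dx.
\end{equation}
For $W=\nabla u$ this is the inequality of Sternberg and Zumbrun \cite{SZ}.

We use the variable $t=\log r$ and the functions
$$a(t)=r\int_{\partial B_r}u_r^2,\qquad b(t)=r\int_{\partial B_r}|\nabla_Tu|^2.$$
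Thus $\int_T^{T'}(a+b)\,dt$ is the integral of $|\nabla u|^2$ over $\{e^T<|x|<e^{T'}\}$.

\begin{lemma}\label{two}
For every Lipschitz function $\eta$ with compact support in $(0,\infty)$,
\begin{gather}
\int\left(a\eta'^2+2(a-b)\eta\eta'-(N-2)(a+b)\eta^2\right)dt\geq0,\label{dil}\\
\int b\left(\eta'^2-(N-2)\eta^2\right)dt\geq0.\label{rot}
\end{gather}
\end{lemma}

\begin{proof}
For $c=x\cdot\nabla u$ we have $\mathcal Lc=-2\Delta u$. As in \cite[Lem. 2.1]{CFRS}, integrating by parts,
$$\int\eta^2c\,\mathcal Lc=\int\left((2-N)|\nabla u|^2\eta^2-|\nabla u|^2x\cdot\nabla\eta^2+2c\,\nabla u\cdot\nabla\eta^2\right).$$
With $\eta=\eta(\log r)$, (\ref{basic}) becomes (\ref{dil}).

The components $x_i\partial_ju-x_j\partial_iu$, $i<j$, of $W=x\wedge\nabla u$ are annihilated by $\mathcal L$, and $|W|=r|\nabla_Tu|$. Where $W\neq0$, we have $\omega:=W/|W|=\theta\wedge\tau$, with $\theta=x/r$ and $\tau=\nabla_Tu/|\nabla_Tu|$. If $e$ is a unit vector orthogonal to $\theta$ and $\tau$, then
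$$\partial_e\omega=r^{-1}e\wedge\tau+\theta\wedge\partial_e\tau,$$
and the two terms are orthogonal. There are $N-2$ orthonormal choices of $e$, so $|\nabla W|^2-|\nabla|W||^2=|W|^2|\nabla\omega|^2\geq(N-2)|\nabla_Tu|^2$. Now (\ref{kato}) gives (\ref{rot}).
\end{proof}

\begin{lemma}\label{oneD}
Let $P,B,V$ be continuous on $[1,\infty)$ and let $q_I(\eta)=\int_I(P\eta'^2+2B\eta\eta'-V\eta^2)\,dt$. Suppose that $q_{[1,T]}(\eta)\geq0$ for all $T>1$ and all Lipschitz $\eta$ with $\eta(1)=\eta(T)=0$. Define
$$Y(T)=\inf\left\{q_{[1,T]}(\eta):\ \eta\mbox{ Lipschitz},\ \eta(1)=0,\ \eta(T)=1\right\}.$$
Then $Y$ is finite and, for $1<T<T'$ and $p\in\R$,
\begin{gather}
-Y(T)\leq C\int_T^{T+\log2}(|P|+|B|+|V|)\,dt,\label{Y1}\\
e^{2pT'}Y(T')\leq e^{2pT}Y(T)+\int_T^{T'}e^{2pt}\left(Pp^2+2Bp-V\right)dt,\label{Y2}
\end{gather}
where $C$ is a numerical constant.
\end{lemma}

\begin{proof}
Take a competitor for $Y(T)$. Continuing it linearly down to $0$ on $[T,T+\log2]$ gives (\ref{Y1}). Continuing it by $e^{p(t-T)}$ on $[T,T']$ and normalizing gives (\ref{Y2}).
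\end{proof}

\begin{proposition}\label{tang}
Either the second estimate in (\ref{S1}) holds, or there is $M>0$ such that $\int_{B_{2R}\setminus B_R}|\nabla_Tu|^2\geq MR^{2\sqrt{N-2}}$ for all large $R$.
\end{proposition}

\begin{proof}
Let $\widetilde Y$ be the function of Lemma \ref{oneD} for the form (\ref{rot}). Here $Pp^2+2Bp-V=(p^2-N+2)b$, so both functions $e^{\pm2\sqrt{N-2}\,T}\widetilde Y(T)$ are nonincreasing. If $\widetilde Y\geq0$ everywhere, (\ref{Y2}) with $p=0$ gives
$$(N-2)\int_T^\infty b\,dt\leq\widetilde Y(T)\leq Ce^{-2\sqrt{N-2}\,T}\qquad(T\geq2).$$
If $\widetilde Y(T_0)<0$, then $-\widetilde Y(T)\geq ce^{2\sqrt{N-2}\,T}$ for $T\geq T_0$, with $c>0$, and (\ref{Y1}) gives the second alternative.
\end{proof}

From now on $Y$ is the function of Lemma \ref{oneD} for the form (\ref{dil}), for which
\begin{equation}\label{Lambda}
Pp^2+2Bp-V=\left((p+1)^2-(N-1)\right)a-(2p+N-2)\,b.
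\end{equation}
The choice $p=0$ shows that $Y$ is nonincreasing. We will see that $u$ is large if $Y$ becomes negative, and small otherwise.

\subsection{Large solutions}

\begin{proposition}\label{large}
If $Y(T_0)<0$ for some $T_0>1$, then $u$ satisfies $(L)$. If in addition $|\nabla_Tu|\in L^2(\R^N\setminus B_1)$, then $(L)$ holds with the exponent $2+2\sqrt{N-1}$.
\end{proposition}

\begin{proof}
Let $\gamma=\min\{N-2,\,2+2\sqrt{N-1}\}$. For $p=-\gamma/2$ the expression (\ref{Lambda}) is nonpositive. Hence $-Y(T)\geq ce^{\gamma T}$ for $T\geq T_0$, with $c>0$, and (\ref{Y1}) gives $(L)$ with the exponent $\gamma$. This settles the first claim for $N\geq6$.

Suppose that $\int_0^\infty b<\infty$, and take instead $\gamma=2+2\sqrt{N-1}$. For $p=-\gamma/2$, (\ref{Lambda}) is at most $\gamma b$, so
$$e^{-\gamma T'}Y(T')\leq e^{-\gamma T}\Big(Y(T_0)+\gamma\int_T^\infty b\,dt\Big)\qquad(T_0\leq T<T').$$
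Fix $T$ so large that the right-hand side is negative. Then (\ref{Y1}) gives $(L)$ with this exponent, which is at least $\gamma_N$.

Finally, if $\int_0^\infty b=\infty$, Proposition \ref{tang} gives $(L)$ with the exponent $2\sqrt{N-2}$. This completes the case $N\leq 5$.
\end{proof}

\subsection{Small solutions}

Let $\bar u(r)$ be the mean of $u$ over $\partial B_r$.

\begin{proposition}\label{small}
If $Y\geq0$ everywhere, then (\ref{S1}) holds and
\begin{equation}\label{tail}
\int_R^\infty\|u_r(r\,\cdot)\|_{L^2(\Sp)}\,dr\leq CR^{-\beta}\qquad\forall R\geq1.
\end{equation}
In particular $\bar u$ has a finite limit $u_\infty$, and $|\bar u(r)-u_\infty|\leq Cr^{-\beta}$.
\end{proposition}

\begin{proof}
For $p=\sqrt{N-1}-1$ the expression (\ref{Lambda}) is nonpositive, so $e^{2pT}Y(T)$ is nonincreasing. Together with (\ref{Y2}) for the exponent $0$, this yields
$$(N-2)\int_T^\infty(a+b)\,dt\leq Y(T)\leq Ce^{(2-2\sqrt{N-1})T}\qquad(T\geq2).$$
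This is the first estimate in (\ref{S1}). It excludes the second alternative of Proposition \ref{tang}, so the other estimate holds as well. By the Cauchy--Schwarz inequality,
$$\int_R^{2R}\|u_r(r\,\cdot)\|_{L^2(\Sp)}dr\leq R^{1-N/2}\|\nabla u\|_{L^2(B_{2R}\setminus B_R)}\leq CR^{-\beta}.$$
Since $\beta>0$, summing over dyadic intervals gives (\ref{tail}).
\end{proof}

To pass from averages to pointwise values we must prevent $u$ from concentrating near a point. The next lemma does so for $\nabla_Tu$. It is an analogue of the dilation argument of \cite{CFRS}, in which the dilations of $\R^N$ are replaced by conformal motions of the spheres $\partial B_r$. The radial derivative then drops out of the computation.

\begin{lemma}\label{morrey}
Let $\gamma<\min\{N-3,\,2+2\sqrt{N-2}\}$. If $R=|x_0|\geq4$ and $0<\rho\leq R/2$, then
$$\int_{B_\rho(x_0)}|\nabla_Tu|^2dx\leq C(N,\gamma)\Big(\frac\rho R\Big)^\gamma\int_{B_{R/2}(x_0)}|\nabla_Tu|^2dx.$$
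\end{lemma}

\begin{proof}
The case $\gamma\leq0$ is trivial, so let $\gamma>0$. Write $x=r\theta$ and $x_0=Re$. Let $\nabla_S$ and $\Delta_S$ be the gradient and the Laplacian of $\Sp$, acting on $\theta$. Put
$$\ell=e\cdot\theta,\qquad X=-\nabla_S\ell=\ell\theta-e,\qquad c=X\cdot\nabla_Su.$$
The covariant derivative of $X$ is $\ell$ times the identity. Hence $\dv_SX=(N-1)\ell$ and the rough Laplacian of $X$ is $-X$. Since the Ricci curvature of $\Sp$ is $N-2$, Bochner's formula gives
$$\Delta_Sc=X\cdot\nabla_S\Delta_Su+2\ell\Delta_Su+(N-3)c.$$
The field $X$ commutes with the radial part of $\Delta$. Therefore
$$\mathcal Lc=-r^{-2}\left(2\ell\Delta_Su+(N-3)c\right).$$
We integrate by parts on each sphere, using $\nabla_Su\cdot\nabla_S\ell=-c$ and $\nabla_Su\cdot\nabla_Sc=\ell|\nabla_Su|^2+\frac12X\cdot\nabla_S|\nabla_Su|^2$. With $q=\nabla_Tu=r^{-1}\nabla_Su$, inequality (\ref{basic}) becomes
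\begin{multline*}
0\leq\int\Big\{c^2|\nabla\eta|^2+\left((3-N)\ell^2+|X|^2\right)|q|^2\eta^2-(N-1)\frac{c^2}{r^2}\eta^2\\
-\ell|q|^2\,rX\cdot\nabla\eta^2+2\ell c\,q\cdot\nabla\eta^2\Big\}\,dx.
\end{multline*}

Let $z=x-x_0$, and let $z^T$ be its component orthogonal to $x$. Then $z^T=RX$ and $c=(r/R)\,z\cdot q$. In $B_{\ep R}(x_0)$, with $\ep<1/2$, we have $|X|\leq\ep$, $\ell=1+O(\ep)$ and $r/R=1+O(\ep)$. So, for $\eta$ supported in this ball,
\begin{equation}\label{approx}
0\leq\int J\,dx+C(N)\,\ep\int|q|^2\left(\eta^2+|z|^2|\nabla\eta|^2\right)dx,
\end{equation}
where
$$J=(z\cdot q)^2|\nabla\eta|^2-(N-3)|q|^2\eta^2-|q|^2z^T\cdot\nabla\eta^2+2(z\cdot q)\,q\cdot\nabla\eta^2.$$
Let $\rho\leq\ep R/2$ and $\eta=\max\{|z|,\rho\}^{-\gamma/2}\zeta$. Here $0\leq\zeta\leq1$ is supported in $B_{\ep R}(x_0)$, equals $1$ in $B_{\ep R/2}(x_0)$, and satisfies $|\nabla\zeta|\leq4/(\ep R)$. For $|z|<\rho$ we have $J=-(N-3)|q|^2\eta^2$. For $\rho<|z|<\ep R/2$, write $|z^T|^2=\mu|z|^2$ and $(z\cdot q)^2=\lambda|z|^2|q|^2$ with $0\leq\lambda\leq\mu\leq1$. Then
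$$J=\left((\gamma^2/4-2\gamma)\lambda+\gamma\mu-(N-3)\right)|q|^2\eta^2.$$
The coefficient is affine in $(\lambda,\mu)$. Its values at the vertices $(0,0)$, $(0,1)$, $(1,1)$ are $3-N$, $\gamma+3-N$ and $(\gamma/2-1)^2-(N-2)$, and all three are negative. Thus $J\leq-c_0|q|^2\eta^2$ in $B_{\ep R/2}(x_0)$, with $c_0=c_0(N,\gamma)>0$. Fix $\ep=\ep(N,\gamma)$ so that in this ball the last integrand in (\ref{approx}), with its factor, is at most $c_0|q|^2\eta^2/2$. On the remaining annulus all terms are bounded by $CR^{-\gamma}|q|^2$. This proves the lemma for $\rho\leq\ep R/2$, and for larger $\rho$ it is obvious.
\end{proof}

Set
$$\sigma=N/2+\sqrt{N-2}-1,\qquad k_N=\max\left\{1/2,\ N/2-2-\sqrt{N-2}\right\}<\sigma.$$

\begin{lemma}\label{caps}
Suppose that (\ref{S1}) holds, and let $k>k_N$. There is $C$ such that, if $R=|x_0|\geq4$ and $0<\rho\leq R/4$,
$$\Big(\fint_{B_\rho(x_0)}|u(x)-\bar u(|x|)|^2dx\Big)^{1/2}\leq C\Big(\frac R\rho\Big)^kR^{-\sigma}.$$
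\end{lemma}

\begin{proof}
The number $\gamma=N-2-2k$ is admissible in Lemma \ref{morrey}. Let $K_j=\{\theta\in\Sp:|\theta-x_0/R|<2^j\rho/R\}$ for $1\leq j\leq j_*$, where $j_*$ is the first index with $2^{j_*}\rho>2R$. Then $K_{j_*}=\Sp$. The sets $E_j=\{r\theta:|r-R|<\rho,\ \theta\in K_j\}$ satisfy
$$B_\rho(x_0)\subset E_1,\qquad E_j\subset B_{2^{j+1}\rho}(x_0)\setminus B_{R/2},\qquad |E_j|\asymp\rho(2^j\rho)^{N-1}.$$
By (\ref{S1}), and by Lemma \ref{morrey} when $2^{j+1}\rho\leq R/2$,
$$\int_{E_j}|\nabla_Tu|^2\leq C(2^j\rho/R)^\gamma R^{-2\sqrt{N-2}}.$$
Let $m_j(r)$ be the mean of $u(r\,\cdot)$ over $K_j$. The Poincar\'e inequality on spherical caps, applied for each $r$, gives
$$\fint_{E_j}|u-m_j|^2\leq C(2^j\rho)^2\fint_{E_j}|\nabla_Tu|^2\leq C\,2^{j(1-2k)}(R/\rho)^{2k}R^{-2\sigma}.$$
For $j\geq2$ the same bound holds for $\fint_{E_1}|m_j-m_{j-1}|^2$, because $K_{j-1}\subset K_j$ and $|K_j|\leq C|K_{j-1}|$. Since $m_{j_*}=\bar u$ and $k>1/2$, the lemma follows from the triangle inequality.
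\end{proof}

We have not assumed that $u$ is bounded. For small solutions this will follow from the next lemma, in which $u$ denotes a solution in a ball. See \cite{FF} for $\ep$-regularity results of a different kind, for convex nonlinearities.

\begin{lemma}\label{epsreg}
There is $\ep_0=\ep_0(N)>0$ with the following property. Let $f\in C^1(\R)$, and let $u\in C^2(\overline{B_1})$ be a stable solution of $-\Delta u=f(u)$ in $B_1$. If $|f|\leq\ep_0$ in $[-1,1]$ and $\|u\|_{H^1(B_1)}\leq\ep_0$, then $|u(0)|\leq1/2$.
\end{lemma}

\begin{proof}
In the first two steps $v\in C^2(\overline{B_1})$ is a stable solution of $-\Delta v=h(v)$, with $h\in C^1(\R)$, normalized by
\begin{equation}\label{norm}
\int_{B_1}v=0,\qquad\int_{B_1}|\nabla v|^2\leq1.
\end{equation}

\emph{Step 1.} We claim that, for $T>0$ and $K=\{|v|\geq T\}\cap\overline{B_{1/4}}$,
\begin{equation}\label{high}
\int_K|\nabla v|^2\leq C(N)\,T^{-2/(N-2)}.
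\end{equation}
Consider the matrix $S=|\nabla v|^2I-\nabla v\otimes\nabla v$. Its divergence is $D^2v\nabla v-\Delta v\nabla v$. Where $\nabla v\neq0$, in a frame whose last vector is parallel to $\nabla v$,
$$\dv S=|\nabla v|\Big(v_{1N},\dots,v_{N-1,N},-\sum_{i<N}v_{ii}\Big),\qquad |D^2v|^2-|\nabla|\nabla v||^2=\sum_{i<N}\sum_jv_{ij}^2.$$
So (\ref{kato}) with $W=\nabla v$ gives $\int_{B_{1/2}}|\dv S|\leq C$, as in \cite{CFRS,HZZ}.

By (\ref{norm}) and the Poincar\'e inequality, the Newtonian capacity of $K$ is at most $CT^{-2}$. Let $\mu$ be the equilibrium measure of $K$ (see \cite[Ch. II]{La}). Its mass is a dimensional multiple of the capacity. Its potential $\psi(x)=\int|x-y|^{2-N}d\mu(y)$ is at most $1$ everywhere and equals $1$ almost everywhere in $K$. Let $\mu_\tau$ be a mollification of $\mu$, with potential $\psi_\tau\leq1$, and put
$$Z(x)=\int\frac{x-y}{|x-y|^{N-2}}\,d\mu_\tau(y).$$
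H\"older's inequality gives $|Z|\leq\psi_\tau^{(N-3)/(N-2)}\mu(K)^{1/(N-2)}\leq CT^{-2/(N-2)}$. The derivative of $z|z|^{2-N}$ is $|z|^{2-N}(I-(N-2)z\otimes z/|z|^2)$. Since $\operatorname{tr}S=(N-1)|\nabla v|^2$ and $S\leq|\nabla v|^2I$, we get $\operatorname{tr}(S\,DZ)\geq\psi_\tau|\nabla v|^2$. If $\zeta\geq0$ is a smooth cut-off supported in $B_{1/2}$ and equal to $1$ in $B_{1/4}$, it follows that
$$\int\zeta\psi_\tau|\nabla v|^2\leq-\int Z\cdot(\zeta\dv S+S\nabla\zeta)\leq CT^{-2/(N-2)}.$$
Letting $\tau\to0$ proves (\ref{high}).

\emph{Step 2.} Fix $\vartheta\in(0,1/4)$ with $2^N\vartheta^2<1/4$. We claim that there is $\ep_1=\ep_1(N)\in(0,1)$ such that, if $|h|\leq\ep_1$ in $[-1/\ep_1,1/\ep_1]$, then
\begin{equation}\label{step}
\vartheta^{2-N}\int_{B_\vartheta}|\nabla v|^2\leq1/4.
\end{equation}
Otherwise there are $v_n,h_n$ satisfying (\ref{norm}) and violating (\ref{step}), with $|h_n|\leq1/n$ in $[-n,n]$. Along a subsequence, $v_n\to v_\infty$ weakly in $H^1(B_1)$ and almost everywhere. Let $\chi_n(s)=(1-|s|/n)_+$, let $G$ be bounded, Lipschitz and piecewise $C^1$, and let $\phi\in C_c^\infty(B_1)$. Testing the equation with $\chi_n(v_n)G(v_n)\phi$ gives
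$$\int\chi_n(v_n)\left(G'(v_n)|\nabla v_n|^2\phi+G(v_n)\nabla v_n\cdot\nabla\phi\right)=O(1/n).$$
The choice $G=1$ shows that $v_\infty$ is harmonic. Next let $G$ be the truncation at $\pm T$, and let $0\leq\phi\leq1$ be supported in $B_{2\vartheta}$ and equal to $1$ in $B_\vartheta$. Then
$$\limsup_{n\to\infty}\int_{B_\vartheta\cap\{|v_n|<T\}}|\nabla v_n|^2\leq-\int G(v_\infty)\nabla v_\infty\cdot\nabla\phi\leq\int_{B_{2\vartheta}}|\nabla v_\infty|^2\leq(2\vartheta)^N,$$
where the last step uses that $|\nabla v_\infty|^2$ is subharmonic. Adding (\ref{high}) and letting $T\to\infty$, we find $\limsup_n\vartheta^{2-N}\int_{B_\vartheta}|\nabla v_n|^2\leq2^N\vartheta^2<1/4$, a contradiction.

\emph{Step 3.} Let $0<A\leq\ep_1/2$ be chosen below, and set $\ep_0=A\ep_1$. Let $m_j$ be the mean of $u$ over $B_{\vartheta^j}$. The function $u_j(x)=2^jA^{-1}(u(\vartheta^jx)-m_j)$ is a stable solution for the nonlinearity
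$$f_j(s)=A^{-1}(2\vartheta^2)^jf(m_j+2^{-j}As).$$
We show by induction that every $u_j$ satisfies (\ref{norm}); this is clear for $j=0$. If it is true for $u_0,\dots,u_j$, the Poincar\'e inequality gives $|m_{i+1}-m_i|\leq C2^{-i}A$ for $i\leq j$. Hence $|m_j|\leq C_1(N)A\leq1/2$, once $A=A(N)$ is small enough. Then $|f_j|\leq\ep_1$ in $[-1/\ep_1,1/\ep_1]$, and (\ref{step}) for $u_j$ gives (\ref{norm}) for $u_{j+1}$. We conclude that $|u(0)|=\lim|m_j|\leq1/2$.
\end{proof}

\subsection{Proofs of Theorems \ref{main}, \ref{pointwise} and \ref{radial} and of the corollaries}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly $(L)$ and $(S)$ exclude each other. If $Y$ takes a negative value, Proposition \ref{large} applies. Otherwise Proposition \ref{small} gives (\ref{S1}) and the limit $u_\infty$ of $\bar u$. By (\ref{S1}) and Lemma \ref{caps}, with $\rho=1$ and $k\in(k_N,\sigma)$,
$$\|u-u_\infty\|_{H^1(B_1(x_0))}\to0\qquad\mbox{as }|x_0|\to\infty.$$
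Given $\tau>0$, fix $\rho\in(0,1)$ such that $\rho^2|f|\leq\ep_0\tau$ in $[u_\infty-\tau,u_\infty+\tau]$. For $|x_0|$ large, Lemma \ref{epsreg} applies to $x\mapsto(u(x_0+\rho x)-u_\infty)/\tau$ and gives $|u(x_0)-u_\infty|\leq\tau/2$. Thus $u(x)\to u_\infty$ as $|x|\to\infty$, and (\ref{S2}) follows from (\ref{tail}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise}]
We may assume that $u_\infty=0$. Using translates to infinity of a fixed test function in the equation and in the stability inequality, we get $f(0)=0$ and $f'(0)\int v^2\leq\int|\nabla v|^2$ for all $v\in C_c^1(\R^N)$. Hence $f'(0)\leq0$. Put $\delta=0$ if $N\leq12$. If $N\geq13$, decrease $\delta$ if necessary so that $\delta_N<\delta\leq2/\beta$. In both cases
\begin{equation}\label{fprime}
f'(s)\leq C|s|^\delta\qquad\mbox{for }|s|\leq\sup|u|.
\end{equation}
We claim that
\begin{equation}\label{gap}
k_N\left(1-\beta\delta/2\right)<\sigma-\beta=1+\sqrt{N-2}-\sqrt{N-1}.
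\end{equation}
For $3\leq N\leq11$ we have $k_N=1/2$, while the right-hand side is at least $2-\sqrt2$. For $N=12$ we have $k_N=4-\sqrt{10}<0.84<1+\sqrt{10}-\sqrt{11}$. For $N\geq13$, (\ref{gap}) is equivalent to $\delta>\delta_N$. We may therefore fix $k\in(k_N,\sigma)$ for which the affine function
$$\varphi(s)=\sigma-k\left(1-s\delta/2\right)$$
satisfies $\varphi(\beta)>\beta$. Since also $\varphi(0)>0$, the difference $\varphi(s)-s$ has a positive lower bound in $[0,\beta]$.

We use the following standard estimate: if $-\Delta v=Vv$ in $B_\rho(x_0)$, with $V$ bounded and $V\leq C_0\rho^{-2}$, then
\begin{equation}\label{moser}
|v(x_0)|\leq C(N,C_0)\Big(\fint_{B_\rho(x_0)}v^2\Big)^{1/2}.
\end{equation}
It follows from \cite[Th. 8.17]{GT}, because $-\Delta|v|\leq C_0\rho^{-2}|v|$.

Suppose that $|u(x)|\leq C|x|^{-s}$ for some $s\in[0,\beta]$; this is true for $s=0$. Let $R=|x_0|\geq4$ and $\rho=R^{s\delta/2}/4\leq R/4$. By (\ref{fprime}), the estimate (\ref{moser}) applies to $u$ with $C_0$ independent of $x_0$. Proposition \ref{small} and Lemma \ref{caps} then give
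$$|u(x_0)|\leq C\big(R^{-\beta}+R^{-\varphi(s)}\big).$$
So $s$ can be replaced by $\min\{\beta,\varphi(s)\}$. After finitely many steps we reach $s=\beta$, which is the first assertion.

Now let $O$ be an orthogonal matrix, $v(x)=u(Ox)-u(x)$ and $\rho=R^{\beta\delta/2}/4$. By (\ref{fprime}) and the bound just proved, (\ref{moser}) applies to $v$, uniformly in $O$ and $x_0$. Lemma \ref{caps}, used at $x_0$ and at $Ox_0$, gives $|u(Ox_0)-u(x_0)|\leq CR^{-\varphi(\beta)}$. This is the second assertion, with $\ep=\varphi(\beta)-\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radial}]
Constant solutions satisfy the second alternative, so let $u$ be nonconstant. Put $m=\sqrt{N-1}$ and $w(t)=r^{N-2}u_r^2$, with $t=\log r$. By \cite[Lem. 2.1 and 2.2]{V2}, $u_r$ vanishes at most once and $\int w(\zeta'^2-m^2\zeta^2)\,dt\geq0$ for all Lipschitz $\zeta$ with compact support in $(0,\infty)$. By Sturm's theory, $(w\zeta')'+m^2w\zeta=0$ has a solution which is positive for large $t$. The function $y=w\zeta'/\zeta$ satisfies
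$$y'=-m^2w-y^2/w<0,$$
so it has a constant sign for large $t$. Below, the upper signs correspond to $y<0$ and the lower signs to $y>0$. With $\lambda=mw/|y|$,
$$\left(\log\left(e^{\mp2mt}|y|\right)\right)'=\pm m\left(\lambda+1/\lambda-2\right).$$
Hence $e^{\mp2mt}|y|$ tends monotonically to a limit $c$. It lies in $(0,\infty]$ for the upper sign and in $[0,\infty)$ for the lower one. Let $\Phi=e^{\mp mt}\sqrt w$. We claim that, for every $h>0$,
\begin{equation}\label{mean}
\frac1h\int_t^{t+h}\Phi\longrightarrow\sqrt{c/m}\qquad\mbox{as }t\to\infty.
\end{equation}
If $0<c<\infty$, then $(\sqrt\lambda-1)^2\leq\lambda+1/\lambda-2$ is integrable at infinity, and (\ref{mean}) follows from $\Phi^2=\lambda e^{\mp2mt}|y|/m$. If $c=0$, it follows from $m^2\int_t^{t+h}w\leq y(t)$ and the Cauchy--Schwarz inequality. If $c=\infty$, then $(1/y)'\geq1/w$ gives $\int_t^{t+h}1/w\leq1/|y(t)|$, and H\"older's inequality gives $\int_t^{t+h}\sqrt w\geq h^{3/2}|y(t)|^{1/2}$. This proves (\ref{mean}).

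For large $t$ the derivative of $u(e^t)$ has a constant sign, and its absolute value is $e^{\alpha_\pm t}\Phi(t)$. Summing (\ref{mean}) over consecutive intervals of length $h$ and then letting $h\to0$, we find that $\Gamma_{\alpha_\pm}$ tends to $\sqrt{c/m}/|\alpha_\pm|$ if $\alpha_\pm\neq0$, and to $\sqrt{c/m}$ if $\alpha_\pm=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sign}]
By \cite[Th. 1.2]{CFRS}, a $C^2$ stable solution $v$ in $B_1$ with a nonnegative locally Lipschitz nonlinearity satisfies $\|\nabla v\|_{L^2(B_{1/2})}\leq C(N)\|v\|_{L^1(B_1)}$. Apply this, after rescaling, to $\pm(u-c)$ in a bounded number of balls of radius $R/2$ centered in $B_{2R}\setminus B_R$. We obtain
$$\int_{B_{2R}\setminus B_R}|\nabla u|^2\leq CR^{N-2}\Big(\fint_{B_{4R}\setminus B_{R/2}}|u-c|\Big)^2,$$
and $(L)$ gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{entire}]
The first claim follows by applying the theorems to $u(R_0x)$ with $R_0$ large. For the second, $v=u-\inf u$ is nonnegative and superharmonic. So $\fint_{B_R}v\leq2^N\fint_{B_{2R}(x)}v\leq2^Nv(x)$ whenever $R\geq|x|$, and therefore $\fint_{B_R}v\to0$. Since $\gamma_N\geq N-2$ for $N\leq10$, Corollary \ref{sign} excludes $(L)$. Hence $(S)$ holds with $u_\infty=\inf u$, and Theorem \ref{pointwise} applies.
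\end{proof}

\section{Optimality of the main results and final remarks}

By \cite[Ex. 3.1]{V2}, the functions $r^{\alpha_\pm}$ (with $\log r$ in place of $r^0$) are stable solutions of (\ref{eq}) for suitable $f\in C^1(\R)$. Dilating and translating them gives the first example.

\begin{example}\label{powers}
For $|x_0|<1$, the functions $|x-x_0|^{\alpha_\pm}$ are stable solutions of equations of the form (\ref{eq}). Their energy in $B_{2R}\setminus B_R$ is comparable to $R^{2\pm2\sqrt{N-1}}$.
\end{example}

Thus the first exponent in (\ref{S1}), the one in (\ref{S2}) and the first one in Theorem \ref{pointwise} are optimal for all $N\geq3$. The nonlinearity of $|x-x_0|^{\alpha_-}$ is a multiple of $s_+^{1+2/\beta}$, so it satisfies the hypothesis of Theorem \ref{pointwise} also when $N\geq13$. The example also shows that $\gamma_N$ is optimal for $N\geq10$, and that the last assertion of Theorem \ref{main} is optimal for all $N\geq3$. Taking $x_0\neq0$, we see that the second exponent in (\ref{S1}) cannot be lowered beyond $-2\sqrt{N-1}$.

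\begin{example}\label{layer}
The function $\tanh(x_1/\sqrt2)$ solves $-\Delta u=u-u^3$, and it is stable because it is strictly increasing in $x_1$. Its energy in $B_{2R}\setminus B_R$ is comparable to $R^{N-1}$.
\end{example}

Hence $\gamma_3=2$ is optimal. Moreover, the radial exponent $2+2\sqrt{N-1}$ fails in $(L)$ for nonradial solutions when $3\leq N\leq8$.

\medskip

\textbf{Remark 1.} The integrability statements of \cite[Th. 1.2]{V2} do not need symmetry either. In case $(S)$, $u$ is bounded, and hence so is $\nabla u$. H\"older's inequality on dyadic annuli then gives $|\nabla u|\in L^p(\R^N\setminus B_1)$ for all $p>N/(N/2+\sqrt{N-1}-1)$. In case $(L)$ it gives $|\nabla u|\notin L^p(\R^N\setminus B_1)$ for $2\leq p\leq2N/(N-\gamma_N)$, and also for $1\leq p<2$ if $u$ is bounded. For $N\geq10$ the upper endpoint is $N/(N/2-\sqrt{N-1}-1)$, as in the radial case.

\medskip

\textbf{Remark 2.} Three points are not settled here.
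\begin{enumerate}
\item[(a)] We do not know the best exponent in $(L)$ for $4\leq N\leq9$. By Examples \ref{powers} and \ref{layer}, it lies between $\gamma_N$ and $\min\{N-1,\,2+2\sqrt{N-1}\}$.
\item[(b)] We do not know whether the H\"older condition in Theorem \ref{pointwise} can be dropped for $N\geq13$. Without it we still have (\ref{S2}), and the first step of the iteration, with $\delta=0$, gives $|u-u_\infty|\leq C|x|^{-s}$ for every $s<1+2\sqrt{N-2}$.
\item[(c)] For $N=2$ our only result is Theorem \ref{radial}. In that dimension the coefficient $N-2$ in Lemma \ref{two} vanishes, and our argument for nonradial solutions breaks down.
\end{enumerate}

\end{document}
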